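# The large-scale Weyl law for open manifolds: exact asymptotics, integrality, and Gromov's asymptotic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guido and Isola asserted that, under a relative Faber–Krahn inequality, the 0-th Novikov–Shubin invariant α₀ of an open manifold equals its volume growth exponent. We show that this fails in both directions, and prove a correct two-sided Weyl law under the same hypothesis. When the Ricci curvature is nonnegative, or only asymptotically nonnegative, we prove exact Weyl asymptotics with a geometric constant and show that α₀ is an integer. No Faber–Krahn inequality or group action is needed for this. For nonnegative Ricci curvature, the largest value of α₀ over all exhaustions is Gromov's asymptotic dimension, and exhaustions by balls satisfy the sharp bound $\liminf V(o,R)/R^{\alpha_0}<\infty$.

## 1. Introduction

### 1.1 Setting

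Throughout, $M$ is a complete, connected, noncompact Riemannian $n$-manifold. We write $V(x,r)=\operatorname{vol}B(x,r)$ and always assume that
$$\operatorname{Ric}\text{ is bounded below},\qquad v:=\inf_xV(x,1)>0 .$$
This is weaker than bounded geometry. Let $p_t$ be the heat kernel and $\omega_l$ the volume of the unit ball of $\mathbb R^l$. For fixed $r$ and $t$, the functions $V(x,r)^{\pm1}$ and $p_t(x,x)$ are bounded on $M$, by Bishop–Gromov and [LY].

Let $\partial_rK$ be the set of points within distance $r$ of both $K$ and $M\setminus K$. An exhaustion by compact sets $K_j$ is *regular* if $\operatorname{vol}\partial_rK_j/\operatorname{vol}K_j\to0$ for every $r$. Together with a generalized limit, it defines a *Roe mean* [Ro]
$$\mathfrak m(f)=\operatorname{Lim}_j\frac1{\operatorname{vol}K_j}\int_{K_j}f .$$
The mean is *radial* if $K_j=\bar B(o,R_j)$. We also allow the continuous family of all balls about $o$, as in [GI1].

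The Guido–Isola trace of $e^{-t\Delta}$ is
$$\theta(t)=\mathfrak m\big(x\mapsto p_t(x,x)\big)=\int_{[0,\infty)}e^{-t\lambda}\,dN(\lambda).$$
The integrated density of states $N$ exists by Bernstein's theorem, because the finite differences of $\theta$ alternate in sign. Put
$$\alpha_0=\limsup_{t\to\infty}\frac{-2\log\theta(t)}{\log t},\qquad d_\infty=\limsup_{R\to\infty}\frac{\log V(o,R)}{\log R},\qquad \nu(r)=\mathfrak m\Big(\frac1{V(\cdot,r)}\Big).$$
These are the Novikov–Shubin invariant, the Guido–Isola asymptotic dimension, and the mean inverse volume of balls.

### 1.2 Previous results

For normal coverings of closed manifolds, $\alpha_0$ is the growth degree of the deck group [Va]. Exact heat asymptotics are known on groups of polynomial growth [Al].

The main theorem of Guido and Isola ([GI1, §4.3], published as [GI2, Theorem 3.10]) concerns manifolds of bounded geometry that satisfy Grigor'yan's relative Faber–Krahn inequality. This inequality is equivalent to
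$$V(x,2r)\le D\,V(x,r),\qquad p_t(x,x)\asymp V(x,\sqrt t)^{-1}\qquad\text{for all }x,r,t.\tag{FK}$$
The theorem asserts that $\alpha_0=d_\infty$ for radial means, and hence that $\alpha_0$ does not depend on the generalized limit.

The proof uses $V(x,r)\asymp V(o,r)$ for all $x$. Doubling gives this only when $d(x,o)=O(r)$, and such points carry no weight in $\mathfrak m$. So the theorem is established only under the extra hypothesis of uniform volume growth. Without that hypothesis, Guido and Isola proved $\alpha_0\ge1$ [GI4] and studied the invariance and singular traceability properties of $\alpha_0$ [GI3]. For unimodular random graphs, Lee [Le] bounds the spectral dimension by a conformal growth exponent.

If $\operatorname{Ric}\ge0$, then (FK) holds [LY]. Li [Li] proved exact pointwise heat asymptotics under Euclidean volume growth, and Xu [Xu] showed that the pointwise limit need not exist in general. In 2026, Antonelli [An], Ge [Ge] and Kong–Zhu [KZ] proved Gromov's volume growth conjecture. Their growth bounds have integer exponents and come from hypotheses imposed at every point.

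### 1.3 New results

Let $\operatorname{Ric}_-$ be the negative part of the lowest Ricci eigenvalue. Consider the condition
$$\mathfrak m\Big(x\mapsto\sup_{B(x,r)}\operatorname{Ric}_-\Big)=0\quad\text{for every }r.\tag{H}$$
It holds for every Roe mean if $\operatorname{Ric}_-\to0$ at infinity. It implies neither doubling nor polynomial growth: consider a surface with end $dr^2+e^{2\sqrt r}d\vartheta^2$.

**Theorem A (exact Weyl law).** *Assume (H). Then $k=\alpha_0$ is an integer with $1\le k\le n$, and there is $c\in(0,\infty)$ such that*
$$\theta(t)\sim\frac{c}{(4\pi t)^{k/2}},\qquad N(\lambda)\sim\frac{c\,\omega_k}{(2\pi)^k}\lambda^{k/2},\qquad \nu(r)\sim\frac c{\omega_kr^k}$$
*as $t,r\to\infty$ and $\lambda\downarrow0$.*

*If $M$ also has $C^\infty$-bounded geometry, let $\theta_p$ be the mean heat trace on $p$-forms. Then $(4\pi t)^{k/2}\theta_p(t)$ has a finite limit $c_p\ge\binom kpc$. Thus the higher Novikov–Shubin invariants satisfy $\alpha_p\ge k$, with equality for $0\le p\le k$.*

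The constant $c$ is given by (4.2). Theorem A also shows that the decreasing rearrangement of $\Delta^{-k/2}$ is asymptotic to $c\,\omega_k(2\pi)^{-k}s^{-1}$ as $s\downarrow0$. So the singular trace of [GI1] has the logarithmic, Dixmier normalization, although no group acts.

Write $\operatorname{asdim}$ for Gromov's asymptotic dimension.

**Theorem B (geometric meaning).** *Assume $\operatorname{Ric}\ge0$.*

1. *The values of $\alpha_0$ over all Roe means are exactly the integers $l$ such that some pointed limit of a sequence $(M,x_j)$ is $\mathbb R^l\times Y$ with $Y$ compact.*
2. *We have*
$$\max_{\mathfrak m}\alpha_0=\operatorname{asdim}M,\qquad \sup_xV(x,R)\asymp R^{\operatorname{asdim}M}\quad(R\ge1).$$
3. *Every radial mean satisfies $\liminf_jV(o,R_j)/R_j^{\alpha_0}<\infty$. In particular, if the limsup defining $d_\infty$ is a limit, then $\alpha_0\ge\lceil d_\infty\rceil$.*

In the full class (FK) we prove a more elementary law, valid up to constants. Let $n_r(K)$ be the least number of open $r$-balls needed to cover $K$.

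**Theorem C (corrected Guido–Isola theorem).** *Assume (FK), and put $\delta(r)=\operatorname{Lim}_jn_r(K_j)/\operatorname{vol}K_j$. For every Roe mean,*
$$N(r^{-2})\asymp\theta(r^2)\asymp\nu(r)\asymp\delta(r)\qquad(r>0),$$
*with constants depending only on those in (FK). Hence*
$$\alpha_0=\limsup_{r\to\infty}\frac{\log(1/\delta(r))}{\log r}.$$

Under uniform volume growth this recovers $\alpha_0=d_\infty$.

**Theorem D (sharpness and counterexamples).** *The following occur for radial means on manifolds with $\operatorname{Ric}\ge0$ and $C^\infty$-bounded geometry.*

1. *For every integer $k\ge1$ and every real $d\in[1,k]$, there is $M$ with $V(o,R)=R^{d+o(1)}$ and $\alpha_0=k$.*
2. *For every $q\ge3$ there is $M$ with $d_\infty=2+q/2$ on which two translation-invariant generalized limits give $\alpha_0=3$ and $\alpha_0=3+q$.*

By Bishop–Gromov and [LY], these manifolds satisfy all the hypotheses of [GI1, GI2]. So both inequalities in the asserted equality can fail, as can independence of the generalized limit. Theorems A, B(3) and D(1) determine all possible pairs $(d_\infty,\alpha_0)$ for radial means when $\operatorname{Ric}\ge0$ and the growth exponent is a limit.

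**Sources of the methods.** We use local limits and mass transport as in [BS, AL]. The exponent in Theorem C is analogous to the unimodular Minkowski dimension of [BHK].

Proposition 3.3 is a version for singular limit spaces, with a direct proof, of a theorem of Adams and Freire [AF] on smooth leaves of measured foliations.

Proposition 5.1 refines Antonelli's rank-improvement argument [An], which builds on Kapovitch–Wilking [KW]. His argument produces one almost split ball, which would suffice for the volume upper bound in B(2). For B(3) we need splitting at almost every point.

## 2. Limit spaces

We use the following known facts. Convergence is pointed measured Gromov–Hausdorff convergence, or pointed Gromov–Hausdorff convergence when no measure is mentioned.

**(L1) Compactness and continuity** ([CC, GMS], [AHT, Theorem 3.3]). Pointed $\mathrm{RCD}(-\kappa,n)$ spaces whose unit ball at the base point has measure in a fixed compact subset of $(0,\infty)$ form a compact metrizable space. They include complete $n$-manifolds with $\operatorname{Ric}\ge-\kappa$, with suitably normalized volume.

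These spaces are proper and geodesic, satisfy Bishop–Gromov, and have Hausdorff dimension at most $n$. Spheres have measure zero. The quantities $\mu(B(x,r))$ and $p_t(x,x)$ depend continuously on the pointed space.

If a convergent sequence of such manifolds has $\operatorname{Ric}\ge-1/j$ on $B(x_j,j)$, its limit is $\mathrm{RCD}(0,n)$. This is the usual stability theorem, since transport geodesics between measures of bounded support stay in a fixed ball.

**(L2) Splitting** [Gi]. Suppose an $\mathrm{RCD}(0,n)$ space is isometric to $\mathbb R^l\times Y$. Then its measure is $\mathcal L^l\otimes\mu_Y$, the factor $Y$ is a point or an $\mathrm{RCD}(0,n-l)$ space, and the heat kernel is the product kernel. If $Y$ contains a line, it splits off a further factor $\mathbb R$.

**(L3) Measure contraction** [St]. In an $\mathrm{RCD}(0,n)$ space, consider the points $\gamma(s)$, where $s\in(0,1)$ is fixed and $\gamma:[0,1]\to Y$ ranges over minimizing geodesics from $y_0$ to $\bar B(y_0,R)$. They form a set of measure at least $s^n\mu(B(y_0,R))$.

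For a map $u$ to $\mathbb R^m$, put
$$e_R(u)=\sum_{a,b}|\langle\nabla u^a,\nabla u^b\rangle-\delta_{ab}|+R^2\sum_a|\nabla^2u^a|^2 .$$
In the next two statements, the $M_j$ are complete $n$-manifolds with $\operatorname{Ric}\ge0$.

**(L4) Splitting maps** ([CC]; see [KW, Theorem 1.3]). If $(M_j,x_j)\to(\mathbb R^m,0)$, there are harmonic maps $u_j:B(x_j,10)\to\mathbb R^m$ with $|\nabla u_j|\le C(n)$ such that the average of $e_1(u_j)$ tends to $0$ and
$$\sup_{y,z}\big||u_j(y)-u_j(z)|-d(y,z)\big|\to0 .$$

**(L5) Product lemma** [KW, Lemma 2.1]. Let $u_j:B(x_j,L_j)\to\mathbb R^m$ be harmonic and uniformly Lipschitz, with $L_j\to\infty$ and $u_j(x_j)=0$. Suppose that for every $r$ the average of $e_1(u_j)$ over $B(x_j,r)$ tends to $0$. Then a subsequence of $(M_j,x_j)$ converges to a product $\mathbb R^m\times Y$, and $u_j$ converges to the projection onto $\mathbb R^m$.

**Lemma 2.1.** *Let $(Y,\mu_Y)$ be an $\mathrm{RCD}(0,n)$ space that is not a point. Let $E_L\subset Y$ be the closed set of midpoints of minimizing segments of length $2L$.*

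*(a) Almost every point of $Y$ lies in some $E_L$ with $L>0$.*

*(b) If $\mu_Y(Y)=\infty$, then for every $L$ and $y_0$,*
$$\frac{\mu_Y(B(y_0,R)\setminus E_L)}{\mu_Y(B(y_0,R))}\to0\qquad(R\to\infty).$$

*Proof.* Let $z=\gamma(s)$ be as in (L3). The geodesic extends a distance $d(y_0,z)$ behind $z$ and at least $(1-s)d(y_0,z)$ beyond it. So $z\in E_L$ if $d(y_0,z)\ge L/(1-s)$. Hence
$$\mu_Y(B(y_0,R)\setminus E_L)\le(1-s^n)\mu_Y(B(y_0,R))+\mu_Y\big(B(y_0,L/(1-s))\big).$$
For (a), let $L\to0$ and then $s\to1$. The point $y_0$ has measure zero because it lies on a sphere about another point. For (b), divide by $\mu_Y(B(y_0,R))$, let $R\to\infty$, and then let $s\to1$. ∎

## 3. The geometry seen by a Roe mean

Let $\mathcal H$ be the closure of $\{(M,d,\operatorname{vol},x):x\in M\}$. It is compact by (L1), and we fix a metric on it. Its elements $\mathbf X=(X,d,\mu,x)$ are noncompact, and all their unit balls have measure at least $v$. Changing the base point preserves $\mathcal H$.

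For $\phi\in C(\mathcal H)$ and $x\in M$, write $\phi(x)=\phi(M,x)$. By the Riesz theorem there is a probability measure $P$ on $\mathcal H$ with
$$\int\phi\,dP=\mathfrak m(\phi)\qquad(\phi\in C(\mathcal H)).$$

Let $\mathcal S_l\subset\mathcal H$ be the closed set of spaces isometric to a product $\mathbb R^l\times Y$. Then $\mathcal S_0=\mathcal H$ and $\mathcal S_{n+1}=\emptyset$. Put
$$\phi_l=\min\{1,\operatorname{dist}(\cdot,\mathcal S_{l+1})\},$$
with $\phi_l=1$ if $\mathcal S_{l+1}$ is empty.

For $\phi\in C(\mathcal H)$, define
$$\langle\phi\rangle_R(\mathbf X)=\frac1{\mu(B(x,R))}\int_{B(x,R)}\phi(X,y)\,d\mu(y).$$
This function is continuous on $\mathcal H$. Indeed, along a convergent sequence the measures converge weakly, spheres are null, and $y_j\to y$ implies $\phi(X_j,y_j)\to\phi(X,y)$.

**Assume (H) in this section and the next.** Then every $\mathbf X\in\operatorname{supp}P$ is $\mathrm{RCD}(0,n)$. To see this, let $U$ be a neighbourhood of $\mathbf X$. Choose a continuous $0\le\phi\le1$ supported in $U$ with $\mathfrak m(\phi)>0$. For each $j$, condition (H) rules out the inequality $\phi(x)\le j\sup_{B(x,j)}\operatorname{Ric}_-$ holding on all of $M$. So some $(M,x)\in U$ has $\operatorname{Ric}\ge-1/j$ on $B(x,j)$. Now shrink $U$, let $j\to\infty$, and use (L1).

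**Lemma 3.1.** *Let $0\le\phi\in C(\mathcal H)$. Then $\phi=0$ almost everywhere on the set*
$$Z=\{\mathbf X:\langle\phi\rangle_R(\mathbf X)\to0\text{ as }R\to\infty,\ R\in\mathbb N\}.$$

*Proof.* Let $F$ be a bounded Borel function on $M\times M$ that vanishes when $d(x,y)\ge r$. Its integrals over $K_j\times M$ and $M\times K_j$ differ by at most $2\|F\|_\infty\sup_xV(x,r)\operatorname{vol}\partial_rK_j$. Hence
$$\mathfrak m\Big(x\mapsto\int F(x,y)\,dy\Big)=\mathfrak m\Big(y\mapsto\int F(x,y)\,dx\Big).\tag{3.1}$$
For $\varepsilon>0$, apply this to
$$F(x,y)=\frac{\phi(x)\,\mathbf 1_{\{d(x,y)<R/2\}}}{V(x,R)\,(\langle\phi\rangle_R(x)+\varepsilon)} .$$
When $d(x,y)<R/2$, the denominator is at least $\int_{B(y,R/2)}\phi$. Thus $\int F(x,y)\,dx\le1$, and (3.1) gives
$$\int\frac{\phi}{\langle\phi\rangle_R+\varepsilon}\cdot\frac{\mu(B(x,R/2))}{\mu(B(x,R))}\,dP\le1 .$$
On $\operatorname{supp}P$ the volume ratio is at least $2^{-n}$. Fatou's lemma gives $\int_Z\phi\,dP\le2^n\varepsilon$. Let $\varepsilon\to0$. ∎

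**Lemma 3.2.** *Suppose $\mathbf X\in\mathcal H$ is $\mathrm{RCD}(0,n)$ and $X=\mathbb R^l\times Y$ with $Y$ noncompact. Then $\langle\phi_l\rangle_R(\mathbf X)\to0$ as $R\to\infty$.*

*Proof.* Let $\varepsilon_L$ be the supremum of $\phi_l(X,z)$ over $z\in\mathbb R^l\times E_L$. If $L_j\to\infty$ and $z_j\in\mathbb R^l\times E_{L_j}$, every limit of $(X,z_j)$ has the form $\mathbb R^l\times Y'$ with a line in $Y'$. By (L2) this limit lies in $\mathcal S_{l+1}$. Hence $\varepsilon_L\to0$.

Unit balls in $Y$ have measure at least $v/\omega_l$, so $\mu_Y(Y)=\infty$. Write the base point as $x=(0,y)$. We have
$$B(x,R)\subset B_{\mathbb R^l}(0,R)\times B_Y(y,R)\subset B(x,\sqrt2R).$$
Bishop–Gromov therefore gives
$$\langle\phi_l\rangle_R(\mathbf X)\le\varepsilon_L+2^{n/2}\,\frac{\mu_Y(B(y,R)\setminus E_L)}{\mu_Y(B(y,R))}.$$
Apply Lemma 2.1(b), and then let $L\to\infty$. ∎

**Proposition 3.3.** *Put $\mathcal H_l=\mathcal S_l\setminus\mathcal S_{l+1}$. For $P$-almost every $\mathbf X\in\mathcal H_l$, we have $X=\mathbb R^l\times Y$ with $Y$ compact. In particular, $P(\mathcal H_0)=0$.*

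*Proof.* If $\mathbf X\in\mathcal H_l\cap\operatorname{supp}P$ has a noncompact factor $Y$, then $\phi_l(\mathbf X)>0$, while $\langle\phi_l\rangle_R(\mathbf X)\to0$ by Lemma 3.2. Such spaces form a null set by Lemma 3.1. The last assertion holds because every $X$ is noncompact. ∎

## 4. Proof of Theorem A

Let $k$ be the least integer with $P(\mathcal H_k)>0$. Then $1\le k\le n$. Almost every $\mathbf X$ is $(\mathbb R^l\times Y,(0,y))$ with $l\ge k$ and $Y$ compact. For such a space,
$$p^X_t(x,x)=(4\pi t)^{-l/2}p_t^Y(y,y),\qquad \frac{\mu(B(x,r))}{\omega_lr^l}=\int_Y\Big(1-\frac{d(y,y')^2}{r^2}\Big)_+^{l/2}d\mu_Y(y').\tag{4.1}$$
By the eigenfunction expansion, $p_t^Y(y,y)$ decreases to $1/\mu_Y(Y)$. The integral in (4.1) increases to $\mu_Y(Y)$.

It follows that both
$$(4\pi t)^{k/2}p^X_t(x,x)\qquad\text{and}\qquad\frac{\omega_kr^k}{\mu(B(x,r))}$$
are nonincreasing. Their common limit is $1/\mu_Y(Y)$ if $l=k$, and $0$ if $l>k$. At $t=r=1$ they are continuous functions on the compact space $\mathcal H$, so they are bounded.

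By (L1) and the definition of $P$,
$$\theta(t)=\int p_t^X(x,x)\,dP,\qquad\nu(r)=\int\mu(B(x,r))^{-1}\,dP .$$
Dominated convergence shows that $(4\pi t)^{k/2}\theta(t)$ and $\omega_kr^k\nu(r)$ both decrease to
$$c=\int_{\mathcal H_k}\frac{dP}{\mu_Y(Y)}\in(0,\infty).\tag{4.2}$$
In particular $\alpha_0=k$. Karamata's Tauberian theorem gives
$$N(\lambda)\sim\frac{c\,\lambda^{k/2}}{(4\pi)^{k/2}\Gamma(1+k/2)}=\frac{c\,\omega_k}{(2\pi)^k}\lambda^{k/2}.$$

Now assume $C^\infty$-bounded geometry. By Cheeger–Gromov compactness, $\mathcal H$ consists of smooth manifolds and convergence in $\mathcal H$ is smooth. The heat kernels on forms satisfy uniform Gaussian and derivative bounds on bounded time intervals. Along a convergent sequence they therefore subconverge to a fundamental solution, which by uniqueness is the heat kernel of the limit. So $\operatorname{tr}e^{-t\Delta_p}(x,x)$ is continuous on $\mathcal H$.

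On $\mathbb R^l\times Y$ this function equals
$$(4\pi t)^{-l/2}\sum_q\binom l{p-q}\operatorname{tr}e^{-t\Delta_q^Y}(y,y).$$
Each term of the sum is nonnegative and nonincreasing in $t$. The same dominated convergence argument gives the finite limit $c_p$, and the term $q=0$ contributes $\binom kpc$. ∎

## 5. Volume growth forces splitting at almost every point

In this section and the next, $\operatorname{Ric}\ge0$. Thus every element of $\mathcal H$ is $\mathrm{RCD}(0,n)$.

**Proposition 5.1.** *Let $k\ge0$ be an integer. If $R_j\to\infty$ and $V(x_j,R_j)/R_j^k\to\infty$, then $\langle\phi_k\rangle_{R_j}(x_j)\to0$.*

*Proof.* Fix $\varepsilon>0$ and put $\Omega=\{x\in M:\phi_k(x)\ge\varepsilon\}$. Call a sequence of balls $B(x_j,R_j)$ *bad* if
$$R_j\to\infty,\qquad\frac{V(x_j,R_j)}{R_j^k}\to\infty,\qquad\liminf_j\frac{\operatorname{vol}(\Omega\cap B(x_j,R_j))}{V(x_j,R_j)}>0 .$$
It suffices to show that there is no bad sequence.

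Suppose there is one. A *bad limit* is a pointed limit of $(M,R_j^{-1}d,x_j)$ along any bad sequence. Let $m\le n$ be the largest integer such that some bad limit splits off $\mathbb R^m$.

**Step 1. If $X=\mathbb R^m\times Y$ is a bad limit, then $Y$ is a point.**

Pass to a subsequence along which the measures $\operatorname{vol}/V(x_j,R_j)$ converge to $\mu$ and their restrictions to $\Omega\cap B(x_j,R_j)$ converge to $\sigma$. Then $0\ne\sigma\le\mu$.

Suppose $Y$ is not a point. By Lemma 2.1(a) and Lebesgue differentiation, there are $L,\eta>0$ and $z\in\mathbb R^m\times E_L$ such that
$$\sigma(B(z,s))\ge\eta\,\mu(B(z,s))\quad\text{for all small }s.$$
Choose $z_j\in M$ converging to $z$. For fixed $s$,
$$V(z_j,sR_j)/V(x_j,R_j)\to\mu(B(z,s))>0 .$$
So, for each small $s$, the sequence $B(z_j,sR_j)$ is bad. The lower limit of the proportion of $\Omega$ in these balls is at least $\eta$, and the bad limit is $(X,s^{-1}d,z)$.

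Since $\eta$ does not depend on $s$, a diagonal argument shows that a tangent cone of $X$ at $z$ is a bad limit. This cone is $\mathbb R^m\times Y'$ with a line in $Y'$. By (L2) it splits off $\mathbb R^{m+1}$, contradicting the choice of $m$.

We may therefore fix a bad sequence with limit $\mathbb R^m$. Here $m\ge1$ because $M$ is noncompact. Write $V_j=V(x_j,R_j)$. Constants below do not depend on $j$.

**Step 2. We have $m\le k$.**

Rescaling (L4) gives harmonic maps $u_j:B(x_j,10R_j)\to\mathbb R^m$ with $|\nabla u_j|\le C$ that distort distances by $o(R_j)$. The average of $e_{R_j}(u_j)$ is at most $\varepsilon_j^2$, for some positive $\varepsilon_j\to0$.

Let $G_j$ be the set of $a\in\Omega\cap B(x_j,R_j)$ such that the average of $e_{R_j}(u_j)$ over $B(a,r)$ is at most $\varepsilon_j$ for all $r\le R_j$. By the weak $(1,1)$ maximal inequality, this condition removes volume at most $C\varepsilon_jV_j$. Hence, for some $\eta>0$ and all large $j$,
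$$\operatorname{vol}G_j\ge\eta V_j.\tag{5.1}$$
Applying (L5) after rescaling gives the following.

> $(*)$ If $a_j\in G_j$ and $0<s_j=o(R_j)$, then a subsequence of $(M,s_j^{-1}d,a_j)$ converges to some $\mathbb R^m\times Y$, and $(u_j-u_j(a_j))/s_j$ converges to the projection onto $\mathbb R^m$.

Take $s_j=1$. We obtain an element of $\mathcal S_m$ at which $\phi_k\ge\varepsilon$. It does not lie in $\mathcal S_{k+1}$, so $m\le k$.

**Step 3. A covering of $G_j$.**

For $a\in G_j$, define
$$\ell(a)=\max\Big(\{1\}\cup\big\{d(a,y):y\in\bar B(x_j,R_j),\ |u_j(a)-u_j(y)|\le\tfrac12d(a,y)\big\}\Big).$$
The maximum exists by compactness. The distortion bound gives $\sup_{G_j}\ell=o(R_j)$.

Fix a large $j$. By the Vitali covering lemma there are finitely many disjoint balls $B(a_i,\ell_i)$, with $a_i\in G_j$ and $\ell_i=\ell(a_i)\le R_j$, such that the balls $B(a_i,5\ell_i)$ cover $G_j$.

For $i\ne i'$ we have $d(a_i,a_{i'})\ge\ell_i+\ell_{i'}>\ell_i$. The definition of $\ell_i$ then gives
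$$|u_j(a_i)-u_j(a_{i'})|>\tfrac12(\ell_i+\ell_{i'}).$$
So the Euclidean balls $B(u_j(a_i),\ell_i/2)$ are disjoint. They lie in a ball of radius $CR_j$, and $k\ge m$, so
$$\sum_i(\ell_i/R_j)^k\le\sum_i(\ell_i/R_j)^m\le C.$$
Bishop–Gromov and disjointness also give $\sum_iV(a_i,5\ell_i)\le10^nV_j$. Combining these bounds with (5.1), we find a constant $\eta'>0$ such that
$$\sum_i\operatorname{vol}(\Omega\cap B(a_i,5\ell_i))\ge\eta V_j\ge\eta'\sum_i\Big[V(a_i,5\ell_i)+V_j(\ell_i/R_j)^k\Big].$$

**Step 4. The contradiction.**

The inequality between the two sums must hold for at least one index. Call its centre $b_j$, and put $r_j=\ell(b_j)$. Then
$$\frac{\operatorname{vol}(\Omega\cap B(b_j,5r_j))}{V(b_j,5r_j)}\ge\eta',\qquad\frac{V(b_j,5r_j)}{r_j^k}\ge\eta'\frac{V_j}{R_j^k}\to\infty .$$
Since $r_j\ge1$ and $V(b_j,5r_j)\le\omega_n(5r_j)^n$, it follows that $r_j\to\infty$. Thus $B(b_j,5r_j)$ is a bad sequence.

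For large $j$ we have $r_j>1$. By the definition of $\ell$, there is then a point $y_j$ with
$$d(b_j,y_j)=r_j,\qquad|u_j(b_j)-u_j(y_j)|\le r_j/2 .$$
Apply $(*)$ at $b_j$ with $s_j=5r_j$. We obtain a bad limit $\mathbb R^m\times Y$ containing two points at distance $1/5$ whose projections are at distance at most $1/10$. So $Y$ is not a point, contradicting Step 1. ∎

## 6. Proof of Theorem B

**Part 3.** Let $k=\alpha_0$, so that $P(\mathcal H_k)>0$. If $V(o,R_j)/R_j^k\to\infty$, Proposition 5.1 gives $\int\phi_k\,dP=\mathfrak m(\phi_k)=0$. This is impossible, because $\phi_k>0$ on $\mathcal H_k$. The last assertion follows because $\alpha_0$ is an integer.

**Part 1.** Section 4 shows that every value of $\alpha_0$ has the stated form.

Conversely, let $\mathbb R^l\times Y\in\mathcal H$ with $Y$ compact. Then $l\ge1$. By (4.1), each of its balls of radius $r\ge1$ has measure between $vr^l$ and $\omega_l\mu_Y(Y)r^l$. By (L1) and compactness, there is a constant $C$ such that for every $T\geq 1$ some $x_T\in M$ satisfies
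$$C^{-1}r^l\le V(y,r)\le Cr^l\qquad(y\in\bar B(x_T,T),\ 1\le r\le T).\tag{6.1}$$

Define inductively
$$K_j=\bar B(o,\rho_j)\cup\bar B(x_{T_j},T_j).$$
First choose $\rho_j\ge j$ with $K_{j-1}\subset B(o,\rho_j)$. Then choose $T_j\ge j$ with $V(x_{T_j},T_j)\ge jV(o,\rho_j+j)$.

For fixed $r$ and $j>r$, Bishop–Gromov gives
$$\frac{\operatorname{vol}\partial_rK_j}{\operatorname{vol}K_j}\le\frac1j+\Big(\frac{T_j+r}{T_j-r}\Big)^n-1\to0 .$$
So the exhaustion is regular. The first ball has negligible relative volume, so (6.1) gives $\nu(r)\asymp r^{-l}$ for $r\ge1$. By Theorem A, $\alpha_0=l$.

**Part 2.** Let $k_*$ be the largest integer with $\mathcal S_{k_*}\neq\emptyset$. Then $\phi_{k_*}\equiv1$. By Lemma 3.2, every element of $\mathcal S_{k_*}$ is $\mathbb R^{k_*}\times Y$ with $Y$ compact. Part 1 therefore gives $\max\alpha_0=k_*$.

Since $\phi_{k_*}\equiv1$, Proposition 5.1 gives $\sup_xV(x,R)\le CR^{k_*}$ for $R\ge1$. The matching lower bound follows from (6.1).

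It remains to prove $\operatorname{asdim}M=k_*$. Papasoglu [Pa] proved that a connected graph with $\sup_z|B(z,r)|=o(r^{q+1})$ has asymptotic dimension at most $q$. Take a maximal $1$-separated subset of $M$ and join points at distance at most $3$. This graph is quasi-isometric to $M$. Its balls of radius $r\geq 1$ have at most
$$\frac{\sup_xV(x,3r+1)}{\inf_xV(x,1/2)}\le Cr^{k_*}$$
vertices. Hence $\operatorname{asdim}M\le k_*$.

Conversely, $\operatorname{asdim}M\le q$ means that for every $r$ there is a colouring of $M$ with $q+1$ colours in which all monochromatic chains with steps at most $r$ have diameter at most some $L(r)$. Since $\mathbb R^{k_*}\times Y\in\mathcal H$, every finite subset of $\mathbb Z^{k_*}$ maps into $M$ with additive distortion at most $1$.

Pull back the colouring for $r+1$. In the finite subset, monochromatic chains with steps at most $r$ then have diameter at most $L(r+1)+1$. By compactness of the space of colourings, all of $\mathbb Z^{k_*}$ has such a colouring. Thus $q\ge\operatorname{asdim}\mathbb Z^{k_*}=k_*$. ∎

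## 7. Proof of Theorem C

Averaging (FK) gives
$$\theta(r^2)\asymp\nu(r),\qquad\nu(r)\le D\nu(2r).$$
Hence $\theta(t/2)\le C_1\theta(t)$ for all $t$. We have $N(\lambda)\le e\,\theta(1/\lambda)$. In the other direction, splitting the Laplace integral at $\lambda$ gives
$$\theta(t)\le N(\lambda)+e^{-\lambda t/2}\theta(t/2)\le N(\lambda)+C_1e^{-\lambda t/2}\theta(t).$$
Choose $L\ge1$ with $C_1e^{-L/2}\le1/2$, and take $t=L/\lambda$. Then $N(\lambda)\ge\frac12\theta(L/\lambda)\ge c'\theta(1/\lambda)$.

For the covering numbers, we claim that every compact $K$ satisfies
$$\int_K\frac{dx}{V(x,2r)}\le n_r(K)\le D^2\int_{K\cup\partial_rK}\frac{dx}{V(x,r)}.\tag{7.1}$$
If $x\in B(z,r)$, then $B(z,r)\subset B(x,2r)$. So each ball of a cover contributes at most $1$ to the left side.

For the right side, take a maximal $r$-separated set $Z\subset K$, so that $n_r(K)\le|Z|$. The balls $B(z,r/2)$, $z\in Z$, are disjoint and lie in $K\cup\partial_rK$. On each of them,
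$$V(x,r)\le V(z,2r)\le D^2V(z,r/2).$$
This proves (7.1). Take $K=K_j$, divide by $\operatorname{vol}K_j$, and use regularity. We obtain $\nu(2r)\le\delta(r)\le D^2\nu(r)$. ∎

## 8. Proof of Theorem D

**Part 1.** For $k=1$, take $\mathbb R\times S^1$. For $k\ge2$ and $\beta\in[0,1]$, give $\mathbb R^k$ the smooth metric
$$dr^2+f_\beta(r)^2g_{S^{k-1}},\qquad f_\beta(r)=\int_0^r(1+s^2)^{-\beta/2}\,ds .$$
The function $f_\beta$ is concave and $0<f_\beta'\le1$, so the sectional curvature is nonnegative.

Also, $f_\beta\to\infty$ and all derivatives of $\log f_\beta$ tend to zero. Hence $(M,x)$ converges smoothly to $\mathbb R^k$ as $x\to\infty$. So $M$ has $C^\infty$-bounded geometry, and $\theta(t)=(4\pi t)^{-k/2}$ for every Roe mean.

On the other hand, $V(o,R)=R^{d+o(1)}$ with $d=1+(k-1)(1-\beta)$, which takes every value in $[1,k]$. The simplest counterexample to $\alpha_0=d_\infty$ is $k=2$, $\beta=1/2$. This paraboloid-like surface has $d_\infty=3/2$ and $\alpha_0=2$.

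**Part 2.** On $\mathbb R^3\times S^q$, take
$$g=dr^2+f(r)^2g_{S^2}+b(r)^2g_{S^q},\qquad f=f_{1/2},\qquad b(r)=e^{h(\log r)} .$$
Put $\varepsilon=1/(12q)$. Choose a smooth $h\ge0$ with the following properties:

- $h=0$ on $(-\infty,s_0]$, where $s_0>0$ is large;
- $-\varepsilon\le h'\le\frac12$ and $|h''|\le\varepsilon$, and all higher derivatives are bounded;
- $h$ vanishes on arbitrarily long intervals in $(s_0,\infty)$, and $\limsup_{s\to\infty}h(s)/s=\frac12$.

To construct $h$, take a piecewise linear function that repeatedly rises with slope $\frac12$, returns to zero with slope $-\varepsilon$, and stays at zero, on rapidly growing intervals. Convolve it with a fixed, sufficiently wide mollifier.

*Curvature.* For $r\le e^{s_0}$, the metric is a product of nonnegatively curved metrics. For large $r$,
$$f\sim2\sqrt r,\qquad-\frac{f''}f\sim\frac1{4r^2},\qquad1\le b^2\le r,\qquad\frac{b''}b=\frac{h''+h'^2-h'}{r^2}\le\frac{3\varepsilon}{r^2}.$$
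The Ricci eigenvalues are
$$
\begin{aligned}
-2\frac{f''}f-q\frac{b''}b&\ge\frac{1/4+o(1)}{r^2},\\
-\frac{f''}f+\frac{1-f'^2}{f^2}-q\frac{f'b'}{fb}&=\frac1{f^2}+O(r^{-2}),\\
-\frac{b''}b+(q-1)\frac{1-b'^2}{b^2}-2\frac{f'b'}{fb}&=\frac{q-1}{b^2}+O(r^{-2}).
\end{aligned}
$$
The error terms are uniform in $s_0$. So $\operatorname{Ric}\ge0$ everywhere when $s_0$ is large.

All derivatives of $\log f$ and $\log b$ tend to zero, while $f\to\infty$ and $b\ge1$. Hence the geometry is $C^\infty$-bounded. Along points tending to infinity, the pointed manifolds converge to $\mathbb R^3\times S^q$ if $b=1$ at those points, and to $\mathbb R^{3+q}$ if $b\to\infty$.

*Volume.* Take $o$ with $r(o)=0$. The distance to $o$ differs from $r$ by at most $\pi$. For $r\le R$,
$$(r/R)^{1/2}\le b(r)/b(R)\le(R/r)^\varepsilon.\tag{8.1}$$
Integrating $f^2b^q$ gives $V(o,R)\asymp R^2b(R)^q$ for large $R$. Hence $d_\infty=2+q/2$. The same integration shows that $\{r\le\eta R\}$ has relative volume $O(\eta)$ in $B(o,R)$, uniformly for large $R$.

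*The two limits.* Choose $R_j\to\infty$ with $b=1$ on $[R_j/j,3R_j]$. Choose also $R_j'\to\infty$ with $b(R_j')\to\infty$. Let $\operatorname{Lim}$ and $\operatorname{Lim}'$ be weak-* cluster points of the normalized Lebesgue measures on $[R_j,2R_j]$ and $[R_j',2R_j']$. Both are translation-invariant states on $L^\infty([0,\infty))$, as required in [GI1].

By (8.1) and the relative volume estimate, the corresponding measures $P$ are the point masses at $\mathbb R^3\times S^q$ and at $\mathbb R^{3+q}$. Thus $\alpha_0=3$ for the first limit and $\alpha_0=3+q$ for the second, while $3<d_\infty<3+q$. ∎
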